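\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Ramanujan formulas without generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ramanujan's series, WZ-method, $p$-adic series, singular moduli}
\subjclass[2020]{Primary 33C20; Secondary 33F10, 11G15}

\begin{abstract}
Guillera proved several Ramanujan series for $1/\pi$ by means of generators, which are WZ-pairs deforming the series with a free parameter, and left open whether the fastest series have generators too. We show that they do not. A generator can exist only if the singular modulus of the series is divisible by at most one odd prime. This excludes $17$ of the $36$ rational series, among them Ramanujan's series with $26390n+1103$ and the Chudnovsky series. Of the infinitely many algebraic series of signatures $3$, $4$ and $6$, only finitely many have a generator. No bound is assumed on the number of binomials, on their slopes or on the degree of the certificate. The proof compares the sums of a WZ-pair at two $p$-adic places.
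\end{abstract}

\maketitle

\section*{Series and generators}

For $s=1/6,\ 1/4,\ 1/3$ put respectively $M=1728,\ 256,\ 108$ and
\[
J=j(\tau),\qquad J=\frac{(h+64)^2}{h},\qquad J=\frac{(h+27)^2}{h},
\]
where $h=(\eta(\tau)/\eta(2\tau))^{24}$ in the second case and $h=(\eta(\tau)/\eta(3\tau))^{12}$ in the third. Let $z=M/J$. For each imaginary quadratic $\tau$ in the component of $|z|<1$ around $i\infty$, the number $J$ is an algebraic integer, and there are algebraic $a\ne0$ and $b$, unique up to a common factor, such that
\begin{equation}\label{rama}
\sum_{n=0}^{\infty}\frac{(\frac12)_n(s)_n(1-s)_n}{n!^3}(an+b)z^n=\frac{a}{2\pi\,{\rm Im}\,\tau\,\sqrt{1-z}}.
\end{equation}
These are the \emph{Ramanujan series} of signature $1/s$. There is a similar family with $s=1/2$, $M=64$. The four families contain $36$ series with rational $z$, see \cite{cg}.

We consider hypergeometric functions
\[
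G(n,k)=R(n,k)\,y_1^ny_2^k\prod_j\Gamma(u_jn+u_j'k+c_j)^{e_j},
\]
with $R\in\C(n,k)^\times$, $y_1,y_2\in\C^\times$, $u_j,u_j',e_j\in\Z$ and $c_j\in\Q$. Only the shift quotients $G(n+1,k)/G(n,k)$ and $G(n,k+1)/G(n,k)$ matter, and we identify functions for which they agree. We call $G$ a \emph{generator} of \eqref{rama} if the following hold.
\begin{itemize}
\item[(G1)] There is a rational multiple $F$ of $G$ such that
\[ F(n+1,k)-F(n,k)=G(n,k+1)-G(n,k). \]
\item[(G2)] At $k=0$, the shift quotient in $n$ is that of the terms of \eqref{rama}.
\item[(G3)] $G(n,k)G(-n,-k)$ is a rational function times $(\pm1)^k$.
\item[(G4)] The parameter really enters the series. That is, when the dependence on $n$ is written as a rational function times $z^n\prod_j(c_j+r_jk)_n^{e_j}$, with $e_j\neq0$ and distinct pairs $(r_j,\,c_j\bmod\Z)$, two of the symbols with $c_j\in\Z[1/2]$ have different slopes $r_j$.
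\end{itemize}
This covers all the generators of series \eqref{rama} in \cite{g1}. Given (G2), condition (G3) follows from the reflection formula whenever the gamma factors come from binomials or factorials of forms $un+u'k+c$ with $u,u',2c\in\Z$. Condition (G4) removes, in particular, the useless pairs obtained by replacing $n$ with $n+k$ in the term of \eqref{rama}.

In fact (G4) holds whenever $n!$ stays in the denominator and a symbol $(c+rk)_n$, $r\ne0$, makes the sum terminate at $k=1/2$, which is how the constants are found in \cite{g1}. Indeed, as $G$ is hypergeometric in $k$, all the parameters $c+ir\equiv(2i-1)r/2 \pmod \Z$, $i\in\Z$, then occur with slope $r$, and one of them lies in $\Z[1/2]$.

\begin{theorem}\label{main}
If the series \eqref{rama} has a generator, then at most one odd prime divides the norm of $J$.
\end{theorem}

\begin{corollary}
None of the $17$ series in Table 1 has a generator.
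\end{corollary}

\begin{theorem}\label{finite}
Only finitely many Ramanujan series with $s=1/6$, $1/4$ or $1/3$ have a generator.
\end{theorem}

\textit{Observation 1}: The first WZ-proof of a Ramanujan series is due to Ekhad and Zeilberger \cite{ez}. Guillera \cite{g1} gave generators for seven of the rational series and treated more in \cite{g2}. Au's method of seeds produces many further WZ-pairs, but he points out that it does not reach $z=-1/80^3$ \cite{au1} or $z=1/99^4$ \cite{au2}. Both series are in Table 1.

\textit{Observation 2}: We do not obtain a complete classification. Theorem \ref{main} says nothing about the $19$ rational series of Table 2, for instance $z=1/81$ and $z=1/7^4$. It also says nothing about $s=1/2$, where no odd prime divides $J$. Theorem \ref{finite} is not effective. WZ-pairs failing (G3) or (G4) are not covered, and neither are computer proofs passing through other series. Pairs failing (G3), and an indirect proof for $z=-9/40^3$, can be found in \cite{g3}.

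\section*{A $p$-adic companion series}

By a \emph{place} we mean a field isomorphism $v:\C\to\C_p$, with $p$ odd, such that $|J|_v<1$. Every odd prime dividing the norm of $J$ has a place. We use $v$ to regard $p$-adic sums as complex numbers, and we write $|\cdot|$ for $|\cdot|_v$.

For $c\in\Q$ put $\beta(c)=|p|^{1/(p-1)}$ if $c$ is $p$-integral, and $\beta(c)=|c|$ otherwise. The product of the non-zero factors of $(c)_m$ has absolute value $\beta(c)^m(|m|_\infty+2)^{O(1)}$. Checking $p=3$ separately, we find
\begin{equation}\label{size}
|z|\,\beta(\tfrac12)\beta(s)\beta(1-s)\beta(0)^{-3}=|J|^{-1}.
\end{equation}
Hence the series
\[
\rho_v=\sum_{m=0}^{\infty}\frac{(\frac12)_m^3}{m!\,(\frac12+s)_m(\frac32-s)_m}\Bigl(b-\frac a2-am\Bigr)z^{-m}
\]
converges at $v$. Up to a common factor, its terms are the residues at $n=-1/2-m$ of the term of \eqref{rama}.

\begin{proposition}\label{compare}
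If \eqref{rama} has a generator, then $\rho_v^2=\rho_w^2$ for any two places $v$ and $w$.
\end{proposition}

This is the main step, and it is proved in the next three sections. First we evaluate $\rho_v$, following the method of Beukers \cite{beukers} and Andr\'e \cite{andre} for $p$-adic hypergeometric values at CM points. Let $E=\C/(\Z+\tau\Z)$, let $D$ be the discriminant of $\End E$, and let $\alpha=\sqrt D\in\End E$. Put $(j_0,D_0)=(1728,-4)$ if $s=1/4$ and $(j_0,D_0)=(0,-3)$ otherwise. Let $E_0$ be the curve with invariant $j_0$, and let $\psi=\sqrt{D_0}\in\End E_0$.

\begin{proposition}\label{value}
At a place $v$, the reductions of $E$ and $E_0$ can be identified with one curve $\bar E$ in such a way that the integer $T_v={\rm tr}(\alpha\psi)$ satisfies
\[
\rho_v^2=a^2\Bigl(\frac12-s\Bigr)^2\frac{z}{z-1}\cdot\frac{T_v^2}{4DD_0}.
\]
\end{proposition}

\begin{proof}
Let $\theta=z\,d/dz$ and $u_0={}_2F_1(\frac s2,\frac{1-s}2;1;z)$. It is classical that $u_0^2={}_3F_2(\frac12,s,1-s;1,1;z)$ and $2\pi i\,u_0^2\sqrt{1-z}\;\theta\tau=1$. On the family $\C/(\Z+\tau\Z)$ let $\omega$ be the differential with periods $2\pi i\,u_0$ and $2\pi i\,\tau u_0$, and let $\nabla$ be the Gauss--Manin derivative along $\theta$. Formula \eqref{rama} says that at our point the periods of
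\[ \omega'=a\nabla\omega+\tfrac b2\,\omega \]
have ratio $\bar\tau$. So $\omega$ and $\omega'$ are the two eigenvectors of $\alpha$.

Take a smooth curve $X$ over $\overline\Q$, finite over the $J$-line and unramified outside $J=0,M$, which carries this family with a level $4$ structure, and on which $\omega$, $\sqrt z$ and $\sqrt{z-1}$ are rational. Let $X^\circ$ be the connected component of the rigid open set $|J|<1$ that contains our point. It maps onto the disc, so it contains a point $x_0$ with $J=0$, whose fibre is $E_0$. Since $j$ is integral over $\Z[J]$, the image of $X^\circ$ in $Y(4)$ lies in one residue disc. All fibres over $X^\circ$ therefore have the same reduction $\bar E$.

We use the theorem of Berthelot and Ogus \cite{bo,ogus}: on a residue disc the Gauss--Manin connection is trivial, its horizontal sections form $H^1_{\rm cris}(\bar E)\otimes\C_p$, and an endomorphism of any fibre acts as its reduction does. Thus $\psi$ extends to a horizontal endomorphism over $X^\circ$.

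The formal expansion of this extension at $x_0$ can be computed over $\C$. Write $\omega=u_1\mathbf e_1+u_2\mathbf e_2$ in a horizontal eigenbasis of $\psi$. The $u_i$ are multiples of $u_0(\tau-\bar\tau_0)$ and $u_0(\tau-\tau_0)$, where $\tau_0$ is the elliptic point under $x_0$. So they are eigenfunctions of the monodromy at $z=\infty$, and we may assume $u_1\sim z^{-s/2}$ and $u_2\sim z^{-(1-s)/2}$. Then
\[
u_1u_2=y:=z^{-1/2}\,{}_3F_2\bigl(\tfrac12,\tfrac12,\tfrac12;\tfrac12+s,\tfrac32-s;\tfrac1z\bigr),\qquad
u_1\theta u_2-u_2\theta u_1=V:=\frac{s-\frac12}{\sqrt{z-1}}.
\]
For the cup product this gives
\[
\langle\omega,\psi\omega\rangle=\pm2\sqrt{D_0}\,\frac{\langle\omega,\nabla\omega\rangle}{V}\,y,
\]
where the coefficient of $y$ is constant. The series $z^{1/2}y$ converges for $|J|<1$, so the identity holds on all of $X^\circ$.

Apply $a\theta+b$ at our point. As $\psi$ has trace zero, the form $\langle\cdot,\psi\,\cdot\rangle$ is symmetric. The left side becomes $2\langle\omega,\psi\omega'\rangle=2a\psi_{22}\langle\omega,\nabla\omega\rangle$, where $\psi_{22}$ is the last entry of $\psi$ in the basis $\omega,\omega'$. Hence
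\[ \rho_v=z^{1/2}(a\theta+b)y=\pm az^{1/2}V\psi_{22}/\sqrt{D_0}. \]
Finally $T_v=\pm2\sqrt D\,\psi_{22}$.
\end{proof}

As an example take $z=1/99^4$, so that $D=-232$ and $\rho_v^2=-T_v^2/8192$. The first term of $\rho_v$ is $-12092$, and
\[
32\cdot12092^2\equiv-9\pmod{11^4},\qquad 32\cdot12092^2\equiv-1\pmod{3^7}.
\]
Since $T_v^2\le4DD_0$, we get $\rho_v^2=-9/32$ for $p=11$ and $\rho_v^2=-1/32$ for $p=3$. By Proposition \ref{compare} there is no generator.

\begin{proof}[Proof of Theorem \ref{main}]
By the two propositions, $T^2=T_v^2$ does not depend on $v$. In $\End\bar E$ we have $\alpha^2=D$, $\psi^2=D_0$, $\alpha\psi+\psi\alpha=\pm T$, and
\begin{equation}\label{comm}
\deg(\alpha\psi-\psi\alpha)=4DD_0-T^2.
\end{equation}
If this is not zero, $\alpha$ and $\psi$ generate the quaternion algebra ramified exactly at $p$ and $\infty$. That algebra is determined by $D$, $D_0$ and $T^2$, and hence so is $p$.

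If \eqref{comm} is zero, then $\Q(\alpha)=\Q(\psi)$, and $\End\bar E$ contains the maximal order of this field. Reduction preserves the torsion prime to $p$, so the conductor of $D$ is a power of $p$. Two different primes would force $j(E)=j_0$. For $s=1/6$ this means $J=0$, which is impossible. For $s=1/4$ and $s=1/3$ we have respectively
\begin{equation}\label{jh}
j-1728=\frac{(h+64)(h-512)^2}{h^2},\qquad j=\frac{(h+27)(h+243)^3}{h^3}.
\end{equation}
So $J=648$ or $J=-192$, and each has only one odd prime factor.
\end{proof}

\section*{Summing a WZ-pair backwards}

Let $G$ be a generator. Conditions (G1) and (G2) are finitely many equations and inequations over $\overline\Q$ in $y_1$, $y_2$ and the coefficients of $R$ and $F/G$, while (G3) and (G4) concern only the gamma factors. By the Nullstellensatz we may assume that all these numbers are algebraic.

We may also replace $G$ and $F$ by $G(n,Kk)$ and $\sum_{0\le i<K}F(n,Kk+i)$. If $K$ is sufficiently divisible, the multiplication and reflection formulas give
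\[
G(n,k)=R(n,k)\,z^ny_2^k\prod_j\Gamma(\ell_j+c_j)^{e_j},\qquad \ell_j=k\ \text{ or }\ \ell_j=n+r_jk,\quad r_j\in\Z,
\]
with $e_j\ne0$ and distinct pairs $(\ell_j,\,c_j\bmod\Z)$. A \emph{line} is a set $\{\ell\in c+\Z\}$ with $c\in\Q$ and $\ell$ a form of this shape. The lines $\{\ell_j+c_j\in\Z\}$ are the \emph{walls}, and $e_j$ is the multiplicity of the wall. Our conditions give the following.
\begin{itemize}
\item[(W1)] $\sum_{\ell_j\neq k}e_j[c_j]=[\frac12]+[s]+[1-s]-3[0]$, as divisors on $\Q/\Z$.
\item[(W2)] $G(n,k)G(-n,-k)$ is a rational function $Q_0(n,k)$. So the walls and their multiplicities are symmetric under $P\mapsto-P$.
\item[(W3)] Two walls with $c_j\in\Z[1/2]$ have different slopes $r_j$.
\end{itemize}

Let $B(n,k)=B(-n,-k)$ be a non-zero polynomial divisible by the $\ell_j+c_j$, by the denominator of $F/G$, and by the numerators and denominators of $R$, of $Q_0$ and of the two shift quotients of $G$. By the choice of $K$ we may assume that each linear factor of $B$ with rational slope is $\ell+{\rm const}$, with $\ell$ of the above shape. We call these $\ell$ the \emph{directions} of $B$. Fix a large constant $d_0$. A point $P\in\Q^2$ is \emph{remote} if $|\ell(P)|_\infty>d_0$ for every direction $\ell$, and $B(P+m)\ne0$ for all $m\in\Z^2$ of length at most $d_0$.

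Let $\eps=(\eps_1,\eps_2)$ and $\cO=\C[[\eps_1,\eps_2]]$. On a class $\Omega=P_0+\Z^2\subset\Q^2$, the shift quotients define the values $G_P=G(P+\eps)$ and $F_P=F(P+\eps)$ as rational functions of $\eps$, up to a common factor. Since $\Gamma$ has simple poles at the integers $\le0$, we can choose this factor so that at every remote $P\in\Omega$
\begin{equation}\label{mu}
G_P\in\mu_P\,\cO^\times,\qquad \mu_P=\prod\ell_j(\eps)^{-e_j}.
\end{equation}
Here the product runs over the walls through $P_0$ with $\ell_j(P)<0$.

Now fix a place $v$. By (W1) and \eqref{size} there is a real linear form $\lambda=\lambda_v=n+r_vk$ such that
\[
|z|^{m_1}|y_2|^{m_2}\prod_j\beta(c_j)^{e_j\ell_j(m)}=|J|^{-\lambda(m)}\qquad(m\in\Z^2).
\]
Put $x=\lambda(\eps)$.

We shall use the following estimates twice. Consider points of size at most $H\ge2$, with a fixed denominator prime to $p$. For a symbol $(\ell_j+c_j)_m$ with $m=O(H)$, the product of the non-zero factors has absolute value $\beta(c_j)^mH^{O(1)}$, and each of those factors has absolute value at least $H^{-O(1)}$. By Liouville's inequality, the same lower bound holds for the non-zero Taylor coefficients of a fixed polynomial over $\overline\Q$. When we expand a quotient of such expressions around the point, the order of the pole is therefore bounded, and each further order costs at most a factor $H^{O(1)}$.

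\begin{lemma}\label{prim}
Let $P_0$ be $p$-integral. For $P\in\Omega$, the series $\Phi_P=\sum_{i\ge1}G_{P-(i,0)}$ converges at $v$ to an element of the fraction field of $\cO$, and
\[ \Phi_{P+(1,0)}-\Phi_P=G_P,\qquad \Phi_{P+(0,1)}-\Phi_P=F_P. \]
Put $\varphi_P=\Phi_P/G_P$. Suppose that $P$ is remote, or that $P=(N-\frac12,0)$ with $N$ large. Then $\varphi_P\in\cO[1/x]$. Moreover $\varphi_P\in\cO$, unless $\lambda$ is a direction of $B$ and $\lambda(P)>0$.
\end{lemma}

\begin{proof}
By (G1) there are rational functions $\Psi_P$ having the required differences. Put $\eps_1=\xi\eps_2$ and expand in $\eps_2$. The coefficients of $\eps_2^d$ in $G_{P_0+m}$ and $F_{P_0+m}$ are rational in $\xi$, with Gauss norm at most
\[ |J|^{-\lambda(m)}(|m|_\infty+2)^{O(|d|_\infty+1)}. \]
So $\Psi_P$ has a coefficientwise limit along each \emph{descending} ray $P+iu$, where $u\in\Z^2$ and $\lambda(u)<0$. Joining two such rays by distant segments shows that the limit is always the same. Subtracting it from $\Psi_P$ gives $\Phi_P$.

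Take a descending ray such that the leading form of $B$ does not vanish at $u$. Far out, $B$ has no zeros near the ray. There $\varphi_P$ is a coefficientwise convergent sum of elements of $\cO$, so $\varphi_P\in\cO$. In particular every $\Phi_P$ lies in the fraction field.

Let $\pi$ be a prime element of $\cO$, and let $S_\pi$ be the set of $P\in\Omega$ with $\pi\mid B(P+\eps)$. Along a lattice path avoiding $S_\pi$, the shift quotients are $\pi$-units and $F_P/G_P$ is $\pi$-integral, so $\pi$-integrality of $\varphi_P$ propagates. Distinct irreducible polynomials have no common factor in $\cO$, and an irreducible polynomial invariant under a non-zero lattice translation is linear. So there are two cases.

If $\pi$ is not $\ell(\eps)$ for a direction $\ell$, then $S_\pi$ has diameter bounded in terms of $B$. A remote point can be joined to the far part of one of the above rays without meeting $S_\pi$.

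If $\pi=\ell(\eps)$, then $S_\pi$ lies in the strip $|\ell|_\infty\le d_0$. The half-plane outside the strip which contains $P$ also contains such a ray, unless $\ell=\lambda$ and $\lambda(P)>0$. This proves the lemma for remote points.

For $P=(N-\frac12,0)$ the same argument applies to all $\pi\neq\eps_2$, because an irreducible polynomial involving $n$ has finitely many zeros on each row $k={\rm const}$. For the same reason, on any row the quotients of consecutive terms of $\sum_iG_{P-(i,0)}$ are eventually units of $\cO$, and they are always $\eps_2$-units. So the tail of this series is a fixed rational function times a convergent series in $\cO$, and $\varphi_P$ is $\eps_2$-integral.
\end{proof}

The last sentence also shows that $\varphi_P$ may be expanded in powers of $x$, or restricted to $\eps_2=0$, term by term.

\section*{Polar lines}

Call a line $L=\{\lambda\in c+\Z\}$ \emph{polar} for $v$ if $\varphi_P$ has a pole along $x=0$ at some $p$-integral $P\in L$ with $\lambda(P)>d_0$. This can happen only if $\lambda$ is a direction of $B$. Let $e$ be the largest order of these poles, and for all such points $P$ put
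\[ f_P=(x^e\varphi_P)|_{x=0}\in\C((\eps_2)). \]
In the half-plane $\lambda>d_0$, the $G_P$ are $x$-units and the $F_P$ are $x$-integral. Therefore
\begin{equation}\label{const}
g=f_P\cdot G_P|_{x=0}\quad\text{depends only on the class of $P$ modulo $\Z^2$.}
\end{equation}
Choose the representative $c$ large, and write $f_k$ for $f_P$ at $P=(c-r_vk,k)$. In a given class, these points are remote when $|k|_\infty$ is large. The next lemma links different classes.

\begin{lemma}\label{cont}
Let $k',k''\in\Q$ be $p$-integral, and let $f_{k'}=A\eps_2^m+\cdots$ with $A\ne0$. Let $k_\nu\in k''+\Z$ satisfy $|k_\nu-k'|=p^{-\nu}$ and $|k_\nu|_\infty=O(p^\nu)$. Then the constant term of $f_{k_\nu}$ is $A(k_\nu-k')^m(1+o(1))$ as $\nu\to\infty$.
\end{lemma}

Such sequences exist, and they can be chosen to tend to $+\infty$ or to $-\infty$.

\begin{proof}
Let $t_i(k)$ be the coefficient of $x^{-e}$ in $G(n-i,k)/G(n,k)$, where $n=c-r_vk+x$. It is a rational function, and $f_k=\sum_{i\geq1}t_i(k+\eps_2)$. By our estimates, for $k=k'$ or $k=k_\nu$, the coefficient of $\eps_2^d$ in $t_i(k+\eps_2)$ vanishes for $d$ below a fixed bound, and has absolute value at most
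\[ |J|^i\,(i+|k|_\infty+2)^{O(|d|_\infty+1)}. \]
So the terms with $i>\nu^2$ contribute $|J|^{\nu^2}p^{O(\nu)}$ to the constant term of $f_{k_\nu}$, which is negligible.

For $i\le\nu^2$, the Laurent series of $t_i$ at $k'$ converges in a punctured disc of radius $\nu^{-O(1)}$. We may thus evaluate it at $\delta=k_\nu-k'$. After summing over $i\le\nu^2$, the powers $\delta^d$ with $d\le m$ give $A\delta^m$, with an error $|J|^{\nu^2}p^{O(\nu)}$. Those with $d>m$ give at most $|\delta|^{m+1}\nu^{O(1)}$.
\end{proof}

A \emph{crossing} of $L$ is a $p$-integral point of $L$ lying on a wall that is not parallel to $L$. By (W3) every polar line has a crossing, because the group of $p$-integral rationals modulo $\Z$ is divisible. In the class $\Omega$ of a crossing, let $P_+$ and $P_-$ be points on $\lambda=c$ with $k$ large and positive, respectively large and negative. Let $\mu_+$ and $\mu_-$ be their monomials \eqref{mu}. Each wall through the crossing that is not parallel to $L$ appears in $\mu_+/\mu_-$ with exponent $\pm e_j$. So this quotient is not constant.

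\begin{lemma}\label{simple}
We have $e=1$, and $\deg\mu_+=\deg\mu_-\ge\deg\mu_P$ for every remote $P\in\Omega$ with $\lambda(P)>0$. When equality holds, $x\varphi_P\in\cO^\times$.
\end{lemma}

\begin{proof}
By Lemma \ref{prim}, the series $g$ in \eqref{const} has order at least $\deg\mu_P$ for all these $P$. Some $f_{k'}$ is non-zero, so Lemma \ref{cont} gives points $P_\pm$ at which $f_P$ has a non-zero constant term. Hence $g$ has order $\deg\mu_+=\deg\mu_-$, and $x^e\varphi_P$ is a unit whenever $\deg\mu_P$ equals this order.

Write the forms of the non-parallel walls through the crossing as multiples of $k-\vartheta_j\lambda$. The $\vartheta_j$ are distinct. The degree of $\mu_P$ is a step function $d(\vartheta)$ of $\vartheta=k/\lambda$, with jumps $\delta_j=\pm e_j$ at the $\vartheta_j$, and
\[ \mu_+/\mu_-={\rm const}\cdot\prod_j(1-\vartheta_jx/\eps_2)^{\delta_j}. \]
If $e\ge2$, then $x^e\Phi_{P_+}\equiv x^e\Phi_{P_-}\pmod{x^2}$. Comparing the homogeneous parts of lowest degree, we see that $\mu_+/\mu_-$ is constant modulo $x^2$. This is impossible, since
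\[ -\sum_j\delta_j\vartheta_j=\int_{-\infty}^{\infty}\bigl(d(\vartheta)-\deg\mu_+\bigr)\,d\vartheta<0.\qedhere \]
\end{proof}

We now use the symmetry (W2). For $N\in\Z$, the function $Q_N(n,k)=G(n,k)G(N-n,-k)$ is rational. We normalize it by
\[ Q_N(n,k)=Q_0(n,k)\,\frac{G(N-n,-k)}{G(-n,-k)}. \]
Suppose that $L$ and $-L$ are both polar. Take $p$-integral points $P\in L$ and $P'=(N,0)-P$ in the half-plane $\lambda>d_0$. Let $Q_P^*(\eps_2)$ be the leading coefficient of $Q_N(P+\eps)$ in powers of $x$, and put
\[ W_P=f_P(\eps_2)\,f_{P'}(-\eps_2)\,Q_P^*(\eps_2). \]

\begin{lemma}\label{weight}
$W_P$ is a power series. Its constant term is a non-zero number $W_v(L)$, independent of $P$ and $N$.
\end{lemma}

\begin{proof}
The function $Q_N(P+\eps)$ is $G_P(\eps)G_{P'}(-\eps)$ times a factor that depends only on the class of $P$. By \eqref{const}, $W_P$ depends only on this class. In the class of a crossing take $P=P_\pm$. All three factors are then units, by Lemma \ref{simple} applied to $L$ and to $-L$. Call the product of their constant terms $W_v(L)$.

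Now let $W_P=A\eps_2^m+\cdots$ at any other point, with second coordinate $k'$. Here $A\neq0$, since by Lemma \ref{cont} and \eqref{const} no $f_P$ vanishes. Let $k_\nu\to k'$ in the class of the crossing, with $k_\nu\to+\infty$, and apply Lemma \ref{cont} to both factors $f$. We get $W_v(L)=A(k_\nu-k')^m(1+o(1))$. Hence $m=0$ and $A=W_v(L)$.
\end{proof}

\section*{Comparison of two places}

Let $v$ and $w$ be places, above primes $p$ and $q$ which may be equal. In this section all points, and the constants $c$ of all polar lines, have denominators prime to $pq$. By (W3) each of these lines has a crossing of this kind. On a class $\Omega$ we have two solutions $\Phi^v$ and $\Phi^w$ of the same difference equations. Therefore
\[ Z=\Phi_P^v-\Phi_P^w \]
does not depend on $P\in\Omega$.

\begin{lemma}\label{two}
Let $L$ and $-L$ be polar for $v$, and let $P_0$ be a crossing of $L$.
\begin{itemize}
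\item[(i)] If $r_v=r_w$, then $L$ and $-L$ are polar for $w$, and $W_v(L)=W_w(L)$.
\item[(ii)] If $r_v\ne r_w$, then exactly three walls pass through $P_0$. They are $L$, a line $L'$ of slope $r_w$ such that $\pm L'$ are polar for $w$, and a line of some other slope $r\in\Z$. Their multiplicities are $1,1,-1$, and
\[ W_v(L)=-\sigma(r)\,W_w(L'),\qquad\sigma(r)=\frac{r_v-r}{r_w-r}. \]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Lemmas \ref{prim} and \ref{simple} give $xZ\in\mu_+\cO\cap\mu_-\cO$. The homogeneous part of $xZ$ of degree $\deg\mu_\pm$ is a constant multiple of both $\mu_+$ and $\mu_-$, so it is zero. Hence $x\varphi^v_P$ and $x\varphi_P^w$ have the same non-zero constant term at $P=P_\pm$. The same holds for $-L$, and (i) follows.

(ii) Put $x'=\lambda_w(\eps)$. Rename $P_\pm$ as $P_1,P_2$ so that $\lambda_w(P_1)<0<\lambda_w(P_2)$, and call their monomials $\mu_1,\mu_2$. We have $\varphi^w_{P_1}\in\cO$, so there are units $U_1,U_2$ with
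\[ Z=U_1\mu_1/x,\qquad x\varphi^w_{P_2}=U_2-U_1\,\mu_1/\mu_2. \]
By Lemma \ref{prim}, $\mu_1/\mu_2\in\cO[1/x']$. This monomial has degree zero and is not constant, so its denominator is a positive power of $x'$. Thus the line $L'$ through $P_0$ of slope $r_w$ is a wall and is polar for $w$. The pole is simple by Lemma \ref{simple}, so
\[ \mu_1/\mu_2=\ell(\eps)/x', \]
where $\ell$ is the form of one further wall. The exponent of $x'$ shows that $L'$ has multiplicity $1$. Exchanging $v$ and $w$, we see that $L$ is also a wall of multiplicity $1$.

Go from $P_2$ to $P_1$ within $\lambda_v>0$. By Lemma \ref{simple} the degree of $\mu_P$ cannot go up first, so we cross $\lambda_w=0$ before $\ell=0$. Therefore $\ell$ does not vanish on the sector $\lambda_v>0$, $\lambda_w>0$, which contains $(1,0)$. It follows that $\ell=n+rk$, that $\ell>0$ on the sector, and that the third wall has multiplicity $-1$.

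At a remote point $P$ of this sector we have $\mu_P=1$, and so
\[ \varphi_P^v-\varphi_P^w\in\frac{\ell(\eps)}{xx'}\,\cO^\times. \]
Taking the part of degree $-1$ at $\eps=(-r,1)$ gives $f_P^v(0)=\sigma(r)f_P^w(0)$. By (W2), the same argument applies to $-L$ at $-P_0$, with the same $r$. So $-L'$ is polar for $w$, and $f_{P'}^v(0)=\sigma(r)f_{P'}^w(0)$ at $P'=(N,0)-P$, $N$ large. The point $-P'$ is remote and lies in the opposite sector. Hence
\[ Q_N(P+\eps)=Q_0(-P'+\eps)\,\frac{G_P}{G_{-P'}}\in\frac{xx'}{\ell(\eps)}\,\cO^\times. \]
The values $Q_P^*(0)$ for $L$ and for $L'$ are thus in the ratio
\[ \frac{r_w-r_v}{r-r_v}:\frac{r_v-r_w}{r-r_w}=-\frac1{\sigma(r)}. \]
Multiplying the three ratios completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
We may assume $\rho_v\neq0$. Let $P=(N-\frac12,0)$ with $N$ large. By (G2), the restriction of $\varphi_P^v$ to $\eps_2=0$ has residue $\kappa\rho_v$, where $\kappa\ne0$ does not depend on the place. By Lemma \ref{prim} the line $L_0=\{\lambda_v\in\frac12+\Z\}$ is polar for $v$. Note that $L_0=-L_0$.

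Suppose that $r_v\ne r_w$. Let $\mathcal P_v$ be the set of lines $L$ such that $\pm L$ are polar for $v$, and define $\mathcal P_w$ likewise. By Lemma \ref{two}(ii) both sets are non-empty and consist of walls, so they are finite.

Consider a wall $\{n+rk\in\Z\}$ of negative multiplicity. It crosses the lines of at least one of the two sets, so it is the third wall of Lemma \ref{two}(ii). Thus its multiplicity is $-1$ and $r\ne r_v,r_w$. It then crosses every line of both sets, which gives an equality of finite subsets of $\C^\times$:
\[ W_v(\mathcal P_v)=-\sigma(r)\,W_w(\mathcal P_w). \]
By (W1) there are at least three such walls, with distinct slopes $r$. The three rational numbers $\sigma(r)$ are distinct, yet their quotients must be roots of unity. This is impossible.

Hence $r_v=r_w$, and $W_v(L_0)=W_w(L_0)$ by Lemma \ref{two}(i). We compute both sides by Lemma \ref{weight} with $P'=P$. The series $f_P^v$ and $f_P^w$ are power series with constant terms $\kappa\rho_v\neq0$ and $\kappa\rho_w$. So $Q_P^*(0)$ is finite and non-zero, and $\kappa^2\rho_v^2\,Q_P^*(0)=\kappa^2\rho_w^2\,Q_P^*(0)$.
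\end{proof}

\section*{Finiteness}

We now prove Theorem \ref{finite}. The height argument is that of Habegger \cite{habegger} and of Herrero, Menares and Rivera-Letelier \cite{hmr}. They allow only a fixed set of primes, whereas our odd prime may vary with the series. We control it by counting endomorphisms, as Gross and Zagier do \cite{gz}.

Each $D$ gives finitely many series. Suppose that there are series with generators for which $|D|\to\infty$. The degree $d$ of $J$ is within a bounded factor of the class number of $D$, so Siegel's theorem gives $|D|^{1/3}\ll d\ll|D|$. The logarithmic height of $j(E)$ is $\gg\log|D|$ by Colmez's bound \cite[Lemma 3]{habegger}. The same then holds for the height of $1/J$, that is,
\begin{equation}\label{height}
\sum_{p\le\infty}H_p\gg\log|D|,\qquad H_p=\frac1d\sum_{J'}\log^+|1/J'|_p,
\end{equation}
where $J'$ runs over the conjugates of $J$.

The function $J$ is a Hauptmodul, and $0$ is a singular value that it does not take at a cusp. So Theorems B and C of \cite{hmr} give two facts for each fixed $p\le\infty$.
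\begin{itemize}
\item For every $\epsilon>0$ there is $\delta>0$ such that, if $d$ is large, at most $\epsilon d$ conjugates have $|J'|_p<\delta$.
\item Every conjugate has $\log^+|1/J'|_p\ll\log2d$.
\end{itemize}
Therefore $H_\infty+H_2+H_3=o(\log|D|)$.

By Theorem \ref{main}, at most one prime $p\ge5$ contributes to \eqref{height}. Let $W$ be the ring of Witt vectors of $\overline{\mathbb F}_p$. The universal deformation of the reduction $\bar E$ of $E_0$ is defined over $W[[u]]$. We can take $E_0$ at $u=0$, with $j-j_0$ equal to a unit times $u^2$ or $u^3$.

Each conjugate with $|J'|_p<1$ gives an element $\alpha\in\End\bar E$ with $\alpha^2=D$, and a point $u\neq0$ of the open unit disc to which $\alpha$ lifts. By Propositions \ref{compare} and \ref{value}, ${\rm tr}(\alpha\psi)=\pm T$ with \emph{the same} $T$ for all conjugates. Each $u$ arises from at most four $J'$, and \eqref{jh} gives $\log|1/J'|_p\ll\log|1/u|_p$.

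If $T^2=4DD_0$, then $D=D_0p^{2m}$ with $m\ge1$, and the points $u$ are quasi-canonical liftings of level $m$. There are $(p\pm1)p^{m-1}$ of these, and the valuation of each is the reciprocal of that number (by \cite{gross}, or by Serre--Tate theory in the ordinary case). So $dH_p\ll\log p\le\log|D|$.

If $T^2\ne4DD_0$, then $\alpha$ is determined by $\pm T$ and by the commutator $\alpha\psi-\psi\alpha$. The elements of $\End\bar E$ that anticommute with $\psi$ form a free module of rank one over $\End E_0$. So \eqref{comm} leaves $O(|D|^{1/4})$ choices for $\alpha$, uniformly in $p$.

The locus where a given $\alpha$ lifts is defined by a single power series in $W[[u]]$, see \cite{gk}. The valuations of its zeros add up to at most the valuation $m$ of its constant term, and $\alpha$ lifts to $E_0\bmod p^m$. By \cite{gross}, after tensoring with $\Z_p$,
\[ \End(E_0\bmod p^m)=\End E_0+p^{m-1}\End\bar E. \]
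Commutators are inseparable, so $p^{2m-1}$ divides \eqref{comm}, and $m\log p\ll\log|D|$. Thus $dH_p\ll|D|^{1/4}\log|D|$.

In both cases $H_p\to0$. This contradicts \eqref{height} and proves Theorem \ref{finite}. \qed

\section*{Table 1}

These are the rational series excluded by Theorem \ref{main}. A star marks the seven found by Ramanujan \cite{ramanujan}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
$s$ & $z$ & $an+b$ & $J$ & \\ \hline
$1/6$ & $-(4/5)^3$ & $63n+8$ & $-3^3\,5^3$ & \\
 & $-9/40^3$ & $506n+31$ & $-2^{15}\cdot3\cdot5^3$ & \\
 & $-1/80^3$ & $5418n+263$ & $-2^{18}\,3^3\,5^3$ & \\
 & $-1/440^3$ & $261702n+10177$ & $-2^{15}\,3^3\,5^3\,11^3$ & \\
 & $-1/53360^3$ & $545140134n+13591409$ & $-2^{18}\,3^3\,5^3\,23^3\,29^3$ & \\
 & $4/125$ & $11n+1$ & $2^4\,3^3\,5^3$ & $*$ \\
 & $(2/11)^3$ & $63n+5$ & $2^3\,3^3\,11^3$ & \\
 & $(4/85)^3$ & $133n+8$ & $3^3\,5^3\,17^3$ & $*$ \\ \hline
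$1/4$ & $-(16/63)^2$ & $65n+8$ & $-3^4\,7^2$ & \\
 & $-1/(5\cdot72^2)$ & $644n+41$ & $-2^{14}\,3^4\,5$ & $*$ \\
 & $-1/882^2$ & $21460n+1123$ & $-2^{10}\,3^4\,7^4$ & $*$ \\
 & $1/99^2$ & $280n+19$ & $2^8\,3^4\,11^2$ & $*$ \\
 & $1/99^4$ & $26390n+1103$ & $2^8\,3^8\,11^4$ & $*$ \\ \hline
$1/3$ & $-1/80$ & $9n+1$ & $-2^6\,3^3\,5$ & \\
 & $-1/3024$ & $165n+13$ & $-2^6\,3^6\,7$ & \\
 & $-1/500^2$ & $14151n+827$ & $-2^6\,3^3\,5^6$ & \\
 & $4/125$ & $33n+4$ & $3^3\,5^3$ & $*$ \\ \hline
\end{tabular}
\end{center}

\section*{Table 2}

These are the other rational series, listed by the odd prime dividing $J$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|}
\hline
odd prime & $s$ & $z$ \\ \hline
none & $1/2$ & $-1,\ -1/8,\ 1/4,\ 1/64$ \\
 & $1/4$ & $-1/4$ \\
 & $1/6$ & $-27/512$ \\ \hline
$3$ & $1/3$ & $-9/16,\ -1/16,\ -1/1024,\ 1/2,\ 2/27$ \\
 & $1/4$ & $-1/48,\ -1/324,\ 32/81,\ 1/9,\ 1/81$ \\
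 & $1/6$ & $-1/512$ \\ \hline
$5$ & $1/6$ & $27/125$ \\ \hline
$7$ & $1/4$ & $1/7^4$ \\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{andre} Y. Andr\'e, \emph{Period mappings and differential equations. From $\C$ to $\C_p$}, arXiv:math/0203194.
\bibitem{au1} K. C. Au, \emph{Wilf--Zeilberger seeds and non-trivial hypergeometric identities}, arXiv:2312.14051.
\bibitem{au2} K. C. Au, \emph{$q$-analogues of Wilf--Zeilberger seeds and Ramanujan $1/\pi^k$-formulas}, arXiv:2403.04555.
\bibitem{bo} P. Berthelot and A. Ogus, \emph{$F$-isocrystals and de Rham cohomology I}, Invent. Math. 72 (1983), 159--199.
\bibitem{beukers} F. Beukers, \emph{Algebraic values of $G$-functions}, J. Reine Angew. Math. 434 (1993), 45--65.
\bibitem{cg} H. Cohen and J. Guillera, \emph{Rational hypergeometric Ramanujan identities for $1/\pi^c$: survey and generalizations}, arXiv:2101.12592.
\bibitem{ez} S. B. Ekhad and D. Zeilberger, \emph{A WZ proof of Ramanujan's formula for $\pi$}, arXiv:math/9306213.
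\bibitem{gross} B. H. Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. 84 (1986), 321--326.
\bibitem{gk} B. H. Gross and K. Keating, \emph{On the intersection of modular correspondences}, Invent. Math. 112 (1993), 225--245.
\bibitem{gz} B. H. Gross and D. Zagier, \emph{On singular moduli}, J. Reine Angew. Math. 355 (1985), 191--220.
\bibitem{g1} J. Guillera, \emph{Generators of some Ramanujan formulas}, Ramanujan J. 11 (2006), 41--48; arXiv:1104.0392.
\bibitem{g2} J. Guillera, \emph{On WZ-pairs which prove Ramanujan series}, arXiv:0904.0406.
\bibitem{g3} J. Guillera, \emph{WZ proofs of Ramanujan-type series (via ${}_2F_1$ evaluations)}, arXiv:2001.08104.
\bibitem{habegger} P. Habegger, \emph{Singular moduli that are algebraic units}, Algebra Number Theory 9 (2015), 1515--1524.
\bibitem{hmr} S. Herrero, R. Menares and J. Rivera-Letelier, \emph{There are at most finitely many singular moduli that are $S$-units}, arXiv:2102.05041.
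\bibitem{ogus} A. Ogus, \emph{$F$-isocrystals and de Rham cohomology II: convergent isocrystals}, Duke Math. J. 51 (1984), 765--850.
\bibitem{ramanujan} S. Ramanujan, \emph{Modular equations and approximations to $\pi$}, Quart. J. Math. 45 (1914), 350--372.
\end{thebibliography}

\end{document}
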